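\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathbf{M}}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}

\title[Boundary divisors with K3 tails]{A short construction of boundary divisors with K3 tails in the KSBA moduli of Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Surfaces of general type with $K^2=1$ and $p_g=2$ have a $28$-dimensional moduli space. Gallardo, Pearlstein, Schaffler, and Zhang showed that each of the eight exceptional unimodal double points gives a boundary divisor in its KSBA compactification. We give a short proof of their theorem by writing the stable family as the quotient of one hypersurface by $\CC^*$. The proof treats all the singularities at once and needs no computer calculation. It also yields three further divisors, which come from bimodal singularities.
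\end{abstract}

\maketitle

\section{Introduction}

When smooth curves acquire a cusp, their stable limit has an elliptic tail. For surfaces of general type, Arnold's exceptional unimodal singularities lead in the same way to K3 tails. A natural place to study these is the moduli of smooth minimal surfaces of general type with $K^2=1$, $h^2(\OO)=2$, and $h^1(\OO)=0$. They are known as I-surfaces, and as in \cite{GPSZ24} we call them Horikawa surfaces. Their canonical models have an irreducible moduli space $\mathbf{M}$ of dimension $28$. Let $\Mbar$ be the normalization of its closure in the moduli space of stable surfaces of Koll\'ar, Shepherd-Barron, and Alexeev. Our purpose is to give a short proof of the following theorem.

\begin{theorem}[{Gallardo--Pearlstein--Schaffler--Zhang \cite[Theorem~1.1]{GPSZ24}}]
\label{thm:main}
Let $\Sigma$ be one of
\[
E_{12},~E_{13},~E_{14},~Z_{11},~Z_{12},~Z_{13},~W_{12},~W_{13},
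\]
and let $(p,q,r)$ be as in Table~\ref{table}. The central fiber of a general degeneration of Horikawa surfaces as in Definition~\ref{def:degeneration} has a single singular point, of type $\Sigma$. The stable limits of these degenerations are dense in an irreducible boundary divisor $\mathbf{D}_\Sigma\subseteq\Mbar$. A general point of $\mathbf{D}_\Sigma$ corresponds to a union of two surfaces $Y$ and $Z$ meeting along a $\PP^1$. Both have only cyclic quotient singularities and satisfy $h^1(\OO)=0$, $h^2(\OO)=1$. The surface $Y$ is an ADE K3 hypersurface of degree $2r$ in $\PP(1,p,q,r)$, and $K_Z^2=1-8/(pq)$.
\end{theorem}

\begin{table}[ht]
\caption{The singularities $w^2=f_\Sigma(y,z)$ and the weights $(p,q,r)$ of $(y,z,w)$.}
\label{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Sigma$ & $f_\Sigma$ & $(p,q,r)$ & No.\ of $Y$ in \cite[\S\,13.3]{IF00} & $K_Z^2$\\
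\hline
$E_{12}$ & $y^7+z^3$ & $(6,14,21)$ & $88$ & $19/21$\\
$E_{13}$ & $y^5z+z^3$ & $(4,10,15)$ & $70$ & $4/5$\\
$E_{14}$ & $y^8+z^3$ & $(3,8,12)$ & $53$ & $2/3$\\
$Z_{11}$ & $y^5+yz^3$ & $(6,8,15)$ & $71$ & $5/6$\\
$Z_{12}$ & $y^4z+yz^3$ & $(4,6,11)$ & $51$ & $2/3$\\
$Z_{13}$ & $y^6+yz^3$ & $(3,5,9)$ & $35$ & $7/15$\\
$W_{12}$ & $y^5+z^4$ & $(4,5,10)$ & $41$ & $3/5$\\
$W_{13}$ & $y^4z+z^4$ & $(3,4,8)$ & $30$ & $1/3$\\
\hline
$J_{3,0}$ & $y^9+z^3$ & $(2,6,9)$ & $34$ & $1/3$\\
$Z_{1,0}$ & $y^7+yz^3$ & $(2,4,7)$ & $21$ & $0$\\
$W_{1,0}$ & $y^6+z^4$ & $(2,3,6)$ & $15$ & $-1/3$\\
\hline
\end{tabular}
\end{table}

Our $Y$ and $Z$ are the surfaces $\widetilde{Y}_\Sigma$ and $\widetilde{Z}_\Sigma$ of \cite{GPSZ24}.\footnote{For $E_{13}$, Table~1 of the arXiv version of \cite{GPSZ24} prints $4/3$. The value computed in \S\,3 of that paper is $4/5$, as here.} The proof given there works with the branch curve in $\PP(1,1,2)$. After a weighted blow up, it checks log canonicity and ampleness for each $\Sigma$, and then rebuilds the two double covers according to the parity of a degree. Its dimension count relies on a computer enumeration of monomials and a computer calculation of stabilizers.

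We work with the surfaces themselves. Factoring the parameter of the degeneration as $t=se$, we write one equation that is homogeneous for a $\CC^*$-action, and take its GIT quotient with respect to the canonical bundle (\S\,\ref{sec:replacement}). The canonical class of the limit is then ample by construction. The limit is semi-log canonical because it is a quotient of a normal crossing. For the dimension count (\S\,\ref{sec:dimension}) we do not find the moduli of $Y$ and $Z$ separately. A change of the coordinates $x,y,z$ has five off-diagonal coefficients, and each of them acts on just one of the two components. Which one depends on $\Sigma$, but the total does not.

The argument uses only the condition \eqref{eq:hyp} on the weights, so it also proves the following statement, which we have not found in the literature.

\begin{theorem}
\label{thm:extra}
Theorem~\ref{thm:main} holds for the bimodal singularities $J_{3,0}$, $Z_{1,0}$, and $W_{1,0}$ as well. The eleven divisors $\mathbf{D}_\Sigma$ are pairwise distinct.
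\end{theorem}

\begin{remark}
The degenerations, their limits, and the idea that $Y$ and $Z$ vary independently are due to \cite{GPSZ24}. That paper also remarks, in its \S\,3.2, that the limit can be reached by a weighted blow up of the total space. Our quotient is another presentation of that family. Tails were obtained from weighted blow ups by Hassett \cite{Has00} for curves, and by Laza--O'Grady \cite{LO18} and Kerr--Laza \cite{KL20} for surfaces. All eleven singularities are among those with K3 tail classified in \cite[\S\,3]{KL20}. Writing a weighted blow up as a $\CC^*$-quotient is standard, see for instance \cite{AQS25}. The form used here is close to the algebraic cuts of \cite{EG98}, and the base $se=t$ is familiar from \cite{AHH23}.

Rollenske and Torres \cite{RT24} showed that the eight families account for all such surfaces with one exceptional unimodal double point. Our computation of $h^2(\OO_Z)$ is parallel to the one they give for the minimal resolution. Lee, Scattone, and Schaffler \cite{LSS26} recently applied the branch curve method to Kunev surfaces, where $Z_{1,0}$ and $W_{1,0}$ also give divisors. For other boundary divisors of $\Mbar$ see \cite{FPRR22,CFPRR23,CFPR24}. Our proof uses no result from the papers cited in this remark. We do not revisit the results of \cite{GPSZ24} on Hodge theory or on the GIT compactification of $\mathbf{M}$.
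\end{remark}

\section{Preliminaries}

\subsection{Horikawa surfaces and stable surfaces}
\label{subsec:moduli}

We work over $\CC$. Let $\PP=\PP(1,1,2,5)$, with coordinates $[x:y:z:w]$. Its only singular points are $[0:0:1:0]$ and $[0:0:0:1]$. Let $V$ be the $36$-dimensional space of forms of degree $10$ in $x,y,z$. For general $v\in V$ the hypersurface $\{w^2=v\}\subseteq\PP$ is a Horikawa surface, and these surfaces are dense in $\mathbf{M}$ \cite{Hor76}.

A projective surface is \emph{stable} if it is semi-log canonical and its canonical class is ample. By a \emph{family of stable surfaces} over a smooth variety $B$ we mean a flat projective morphism with stable fibers, together with a line bundle that restricts to $\omega^{[N]}$ on every fiber, for some $N>0$. Such a family induces a morphism from $B$ to the coarse moduli space of stable surfaces, whose points are their isomorphism classes \cite{KSB88,Ale15,Kol23}.

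\subsection{Weighted hypersurfaces}

Let $H=\Proj R$ be a hypersurface of degree $d$ and dimension $m\geq1$ in $\PP(a_0,\ldots,a_{m+1})$. The cohomology of weighted projective space \cite[\S\,1.4]{Dol82} gives
\begin{equation}
\label{eq:cohomology}
H^0(\OO_H(n))=R_n,\qquad h^i(\OO_H)=0\ \text{ for }0<i<m,\qquad h^m(\OO_H)=\dim R_{d-\sum a_j}.
\end{equation}

\subsection{The singularities}
\label{subsec:singularities}

In each row of Table~\ref{table}, the polynomial $f_\Sigma$ has weight $2r$ and an isolated critical point, and
\begin{equation}
\label{eq:hyp}
2\leq p<q\leq 3p,\qquad r=p+q+1.
\end{equation}
This is all we need from the table. In Arnold's classification \cite{Arn76}, a germ
\[
w^2=f(y,z)+(\text{terms in $y,z$ of weight}>2r)
\]
has type $\Sigma$ whenever $f$ has weight $2r$ and an isolated critical point.

Condition \eqref{eq:hyp} gives $2r\leq 8p+2$ and $2r\leq4q$. Hence
\begin{equation}
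\label{eq:ineq}
p>1,\quad q>2,\quad r>5,\qquad 10p>2r,\quad 5q>2r.
\end{equation}
By the last two inequalities, a monomial $y^bz^c$ of weight $2r$ has $b+2c<10$. So $f_\Sigma$ is obtained from an element of $V$ by setting $x=1$.

\section{Stable replacement of the degenerations}
\label{sec:replacement}

Fix a row of Table~\ref{table}. We define the degenerations in \S\,\ref{subsec:families} and their stable replacements in \S\,\ref{subsec:quotient}. The remaining subsections contain the proofs.

\subsection{The families}
\label{subsec:families}

Introduce two more variables $s$ and $e$, and give each variable a degree and a weight:
\[
\begin{array}{c|cccccc}
 & s & e & x & y & z & w\\
\hline
\text{degree} & 0 & 0 & 1 & 1 & 2 & 5\\
\text{weight} & 1 & -1 & 0 & p & q & r
\end{array}
\]
The weights define an action of $\CC^*$ on $\Aff^2_{s,e}\times\PP$. Write $u\in V$ as $\sum_k u_k$, where $u_k$ has weight $2r+k$. Let $u_{\leq0}$ and $u_{\geq0}$ be the sums over $k\leq 0$ and $k\geq0$. The polynomial
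\[
F=\sum_{k<0}s^{-k}u_k+u_0+\sum_{k>0}e^{k}u_k
\]
has degree $10$ and weight $2r$, as does $w^2$.

\begin{definition}
\label{def:degeneration}
The degeneration attached to $u\in V$ is the family
\[
S_t=\{w^2=F|_{s=t,\,e=1}\}\subseteq\PP,\qquad t\in\Aff^1.
\]
Its central fiber $S_0=\{w^2=u_{\geq0}\}$ contains the point $\xi=[1:0:0:0]$.
\end{definition}

In the eight unimodal cases these are the families $w^2=t\star u$ of \cite[\S\,3.1]{GPSZ24}, up to two changes that do not affect stable limits. For $E_{12},E_{13},Z_{11},Z_{12}$ we have replaced $t$ by $t^2$. Also, the two coefficients of $u_0$ are taken to be equal there, which for general $u$ is achieved by rescaling $y$.

\begin{lemma}
\label{lem:bertini}
For $u$ in a dense open subset $V^\circ\subseteq V$, the monomial $z^5$ occurs in $u$ and the following surfaces are smooth:
\begin{itemize}
\item[(a)] $S_0\setminus\{\xi\}$;
\item[(b)] $\{w^2=u_{\leq0}(1,y,z)\}\subseteq\Aff^3$;
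\item[(c)] $\{w^2=u_0(1,y,z)\}\subseteq\Aff^3\setminus\{0\}$.
\end{itemize}
For such $u$, the germ $(S_0,\xi)$ has type $\Sigma$ and $w^2-u_0(1,y,z)$ is irreducible.
\end{lemma}

\begin{proof}
By \eqref{eq:ineq}, the surface $S_0$ is a general member of a linear system containing $y^{10}$, $z^5$, and $w^2$. The only base point is $\xi$, so (a) follows from Bertini's theorem. So does (b), where the linear system contains the constants. Condition (c) says that $u_0(1,y,z)$ has an isolated critical point. This is an open condition, and $f_\Sigma$ satisfies it. It implies that $u_0(1,y,z)$ is not a square, and it gives the type of $(S_0,\xi)$ by \S\,\ref{subsec:singularities}.
\end{proof}

Choose a nonzero polynomial $\delta$ on $V$ such that $\{w^2=v\}$ is a Horikawa surface whenever $\delta(v)\neq0$. Since $F|_{s=e=1}=u$, we can write $\delta(F|_{s=t,\,e=1})=t^j\delta'(u,t)$ with $\delta'(u,0)\not\equiv0$. Put
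\[
B=\{(u,t)\in V^\circ\times\Aff^1\mid\delta'(u,t)\neq0\},\qquad U=\{u\mid(u,0)\in B\}.
\]
Then $U$ is open and dense in $V$, and $S_t$ is a Horikawa surface for all $(u,t)\in B$ with $t\neq0$.

\subsection{The stable replacement as a quotient}
\label{subsec:quotient}

\begin{definition}
Let $A=\CC[V][s,e,x,y,z,w]/(w^2-F)$, where the coefficients of $u$ have degree and weight $0$. Let $A_n\subseteq A$ be the part of degree $n$ and weight $n$. Then $A_0=\CC[V][t]$ with $t=se$, and we set
\[
\mathcal{X}=\Proj\bigoplus_{n\geq0}A_n\longrightarrow V\times\Aff^1.
\]
We write $X_t$, or $X_t(u)$, for the fiber over $(u,t)\in B$.
\end{definition}

This morphism is projective, because $\bigoplus A_n$ is a ring of $\CC^*$-invariants and so is finitely generated. It is flat, because each $A_n$ is a direct summand of the free $A_0$-module $A$. Taking invariants commutes with base change, so $X_t$ is a GIT quotient of $\{w^2=F,\ se=t\}\subseteq\Aff^2\times\PP$. A point is semistable when some monomial in some $A_n$, $n>0$, does not vanish there.

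The weight is less than the degree for $e$ and $x$. By \eqref{eq:ineq}, it is greater than the degree for $s,y,z,w$. A monomial in $A_n$, $n>0$, must therefore involve both groups of variables. Conversely, any choice of one variable from each group, other than the pair $e,s$, gives such a monomial. As $x,y,z,w$ never all vanish, the semistable locus is
\[
W_t=\{w^2=F,\ se=t,\ (e,x)\neq0,\ (s,y,z,w)\neq0\}\subseteq\Aff^2\times\PP.
\]
It has no fixed points, so $X_t=W_t/\CC^*$ is a geometric quotient with finite cyclic stabilizers.

Each orbit with $e\neq0$ has exactly one point with $e=1$. Hence $X_t=S_t$ for $t\neq0$. The fiber $X_0$ is the union of $Y=\{e=0\}$ and $Z=\{s=0\}$, which meet along $E=\{s=e=0\}$. Setting $e=1$ identifies $Z\setminus E$ with the surface (a). On $Y$ we have $x\neq0$, and setting $x=1$ gives
\[
Y=\{w^2=F|_{e=0,\,x=1}\}\subseteq\PP(1,p,q,r),\qquad E=\{w^2=u_0(1,y,z)\}\subseteq\PP(p,q,r),
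\]
in the coordinates $[s:y:z:w]$ and $[y:z:w]$. Setting $s=1$ identifies $Y\setminus E$ with the surface (b).

\begin{theorem}
\label{thm:stable}
The restriction of $\mathcal{X}$ to $B$ is a family of stable surfaces. For $u\in U$, the surface $X_0=Y\cup Z$ has all the properties listed in Theorem~\ref{thm:main}.
\end{theorem}

\subsection{Semi-log canonicity}

By Lemma~\ref{lem:bertini}, $X_0$ is smooth away from $E$. The locus $s=e=0$ in $W_0$ is the smooth surface (c). Therefore the threefold $\{w^2=F\}$ is smooth along this locus, and $s,e$ are part of a system of local coordinates on it.

The action is free where $(s,e)\neq0$. It is also free at the points of (c) with $yzw\neq0$, since $w/(yz)$ has weight $1$. So it is free over the complement of finitely many points of the irreducible curve $E$. Taking a slice transverse to an orbit with stabilizer of order $m\geq1$, we find that near each point of $E$ the surface $X_0$ is analytically isomorphic to
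\begin{equation}
\label{eq:local}
\{se=0\}\subseteq\CC^3/\tfrac1m(1,-1,c).
\end{equation}
Here $\gcd(c,m)=1$, because the action is free at a general point of the axis $s=e=0$.

Thus $E$ is smooth, and $Y$ and $Z$ have only the cyclic quotient singularities $\frac1m(1,c)$ and $\frac1m(-1,c)$. The germ \eqref{eq:local} is the quotient of a normal crossing by a finite group acting freely away from the origin, so it is semi-log canonical \cite[\S\,4]{KSB88}.

\subsection{Ampleness}

The surface $W_t$ is a complete intersection in the smooth locus of $\Aff^2\times\PP$. Indeed, at each of its points either $x\neq0$, or $e\neq0$ and both $w^2$ and $z^5$ occur in the equation. Let $\Omega$ be the contraction of $dx\wedge dy\wedge dz\wedge dw$ with the Euler vector field of $\PP$, and put
\[
\eta=\Res\frac{ds\wedge de\wedge\Omega}{(se-t)(w^2-F)}.
\]
This form has degree $9-10=-1$ and weight $p+q+r-2r=-1$. By adjunction, $g\mapsto g\eta^{n}$ is an isomorphism $\OO_{W_t}(n)\to\omega_{W_t}^{\otimes n}$. It matches the sections of weight $n$ with the invariant sections. Where the action is free, the invariant sections of $\omega_{W_t}^{\otimes n}$ are the sections of $\omega_{X_t}^{\otimes n}$. Hence
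\begin{equation}
\label{eq:canonical}
\OO_{X_t}(n)\cong\omega_{X_t}^{\otimes n}\quad\text{away from finitely many points.}
\end{equation}
For $N$ sufficiently divisible, $\OO_{\mathcal{X}}(N)$ is a relatively ample line bundle. Since $X_t$ is $S_2$, \eqref{eq:canonical} shows that it restricts to $\omega_{X_t}^{[N]}$ on every fiber over $B$. This proves the first assertion of Theorem~\ref{thm:stable}. By flatness, $K_{X_0}^2=1$ and $\chi(\OO_{X_0})=3$.

\subsection{The two components}

The surfaces $Y$ and $Z$ are irreducible, because $w^2-u_0$ is. Apply \eqref{eq:cohomology} to $E$. We have $2r-(p+q+r)=1$, and no monomial in $y,z,w$ has weight $1$. So $h^1(\OO_E)=0$ and $E\cong\PP^1$. Applied to $Y$, \eqref{eq:cohomology} gives $h^1(\OO_Y)=0$ and $h^2(\OO_Y)=1$.

By \eqref{eq:canonical}, the element $sx\in A_1$ restricts to a section of $K_{X_0}|_Y=K_Y+E$. Its divisor is $E$, so $K_Y\sim0$. The quotient singularities of $Y$ are therefore Gorenstein, and $Y$ is an ADE K3 surface.

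For $Z$, and again in \S\,\ref{sec:dimension}, we need orders of vanishing along $E$. Consider the rings
\begin{align*}
R&=\CC[x,y,z,w]/(w^2-u_{\geq0})=\textstyle\bigoplus_{n\geq0}H^0(Z\setminus E,nK_Z),\\
Q&=\CC[y,z,w]/(w^2-u_{\leq0}(1,y,z))=H^0(Y\setminus E,\OO_Y).
\end{align*}
The description of $R$ follows from \eqref{eq:cohomology}, since $S_0$ is normal with $\omega_{S_0}=\OO_{S_0}(1)$. We write elements of both rings as polynomials that are at most linear in $w$. For $g\neq0$, let $\ini(g)$ be the part of lowest weight if $g\in R_n$, and the part of highest weight if $g\in Q$.

\begin{lemma}
\label{lem:order}
Let $k$ be the weight of $\ini(g)$. If $g\in R_n$, then $g$ has order $k-2n$ along $E$ as an $n$-canonical form on $Z$. If $g\in Q$, then $g$ has order $-k$ along $E$ as a function on $Y$.
\end{lemma}

\begin{proof}
Extend $g$ from the slice $e=1$ to an expression of weight $n$, or from the slice $s=1$ to an expression of weight $0$. The results are, respectively,
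\begin{equation}
\label{eq:initial}
\begin{aligned}
e^{-n}g(x,e^py,e^qz,e^rw)&=e^{k-n}\bigl(\ini(g)+O(e)\bigr),\\
g(s^{-p}y,s^{-q}z,s^{-r}w)&=s^{-k}\bigl(\ini(g)+O(s)\bigr).
\end{aligned}
\end{equation}
The first is a rational section of $n(K_Z+E)$ by \eqref{eq:canonical}, and the second is a rational function on $Y$. At a general point, $E$ is cut out by $e$ on $Z$ and by $s$ on $Y$. Finally, $\ini(g)$ is at most linear in $w$, so it does not vanish identically on $E$.
\end{proof}

The canonical forms $x$ and $y$ span $R_1$, and they have orders $-2$ and $p-2\geq0$ along $E$. Hence $h^2(\OO_Z)=h^0(K_Z)=1$. The sequence $0\to\OO_{X_0}\to\OO_Y\oplus\OO_Z\to\OO_E\to0$ gives $\chi(\OO_Z)=3-2+1=2$, so $h^1(\OO_Z)=0$.

The divisor of the form $x$ on $Z$ is $C-2E$, where $C=\{x=0\}$ is disjoint from $E$ and $C^2=K_{S_0}^2=1$. On $Y$ we have $(E^2)_Y=2r/(pqr)$. From $1=K_{X_0}^2=(E^2)_Y+((C-E)^2)_Z$ we obtain
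\begin{equation}
\label{eq:selfint}
(E^2)_Y=\frac{2}{pq},\qquad(E^2)_Z=-\frac{2}{pq},\qquad K_Z^2=1-\frac{8}{pq}.
\end{equation}
This completes the proof of Theorem~\ref{thm:stable}.\qed

\section{Dimension of the boundary strata}
\label{sec:dimension}

By Theorem~\ref{thm:stable}, there is a morphism from $B$ to the closure of $\mathbf{M}$ in the moduli space of stable surfaces. It is dominant, because for fixed $t\neq0$ the map $u\mapsto F|_{s=t,\,e=1}$ is an automorphism of $V$. As $B$ is smooth, it lifts to the normalization $\Mbar$.

\begin{definition}
Let $\mathbf{D}_\Sigma\subseteq\Mbar$ be the closure of the image of $U\times\{0\}$.
\end{definition}

To see that $\mathbf{D}_\Sigma$ is a divisor, it is enough to bound the fibers of this map from above.

\begin{proposition}
\label{prop:fibers}
For each $u'\in U$, the set of $u\in U$ with $X_0(u)\cong X_0(u')$ has dimension at most $9$.
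\end{proposition}

\begin{proof}
Let $\varphi\colon X_0(u)\to X_0(u')$ be an isomorphism. It preserves the double curves. By the signs in \eqref{eq:selfint}, it maps $Y$ to $Y'$ and $Z$ to $Z'$. So it induces a graded isomorphism $\varphi_Z\colon R'\to R$ and an isomorphism $\varphi_Y\colon Q'\to Q$. By Lemma~\ref{lem:order}, the first preserves lowest weights and the second preserves highest weights.

After multiplying $\varphi_Z$ by $\lambda^n$ in each degree $n$, for a suitable $\lambda\in\CC^*$, we may assume that $\ini(\varphi_Z(x))=x$. Since $0<p<q<r$, the two maps have the form
\[
\varphi_Z\colon\left\{
\begin{aligned}
x&\mapsto x+ay,\\
y&\mapsto\alpha y,\\
z&\mapsto\beta z+\textstyle\sum_{ip\geq q}b_ix^{2-i}y^i,\\
w&\mapsto\gamma w+h(x,y,z),
\end{aligned}\right.
\qquad
\varphi_Y\colon\left\{
\begin{aligned}
y&\mapsto\alpha'y+a',\\
z&\mapsto\ell(y,z)+\textstyle\sum_{ip<q}b_iy^i,\\
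w&\mapsto\gamma'w+h'(y,z),
\end{aligned}\right.
\]
where $\ell$ has weight $q$ and $\alpha,\alpha',\gamma,\gamma'$ are nonzero. In both sums $i\in\{0,1,2\}$. In the first this is forced by the degree, and in the second by $q\leq3p$. So each of $b_0,b_1,b_2$ occurs exactly once.

Substitute these expressions in the defining equations of $R'$ and $Q'$. The terms linear in $w$ give $h=h'=0$, and the remaining terms give
\begin{equation}
\label{eq:determine}
\gamma^2u_{\geq0}=\varphi_Z(u'_{\geq0}),\qquad(\gamma')^2u_{\leq0}(1,y,z)=\varphi_Y\bigl(u'_{\leq0}(1,y,z)\bigr).
\end{equation}
Thus $u$ is determined by $u'$ and the coefficients of the two maps.

The maps $Y\to Y'$ and $Z\to Z'$ agree on $E$. We can therefore pull back the functions $z^p/y^q$ and $w^p/y^r$ from $E'$ through either component. By \eqref{eq:initial}, this amounts to substituting initial forms, and it gives
\[
\ell^{\,p}=(\alpha'/\alpha)^q\,\ini(\varphi_Z(z))^p\big|_{x=1},\qquad(\gamma')^p=(\alpha'/\alpha)^r\gamma^p.
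\]
Hence the nine numbers
\[
\alpha,\ \beta,\ \gamma,\ \alpha',\qquad a,\ a',\ b_0,\ b_1,\ b_2
\]
determine $\ell$ and $\gamma'$ up to $p$-th roots of unity. The coefficients of $(\varphi_Z,\varphi_Y)$ therefore lie on an algebraic set of dimension at most $9$, and \eqref{eq:determine} expresses $u$ as a regular function of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:extra}]
For $u\in U$, Lemma~\ref{lem:bertini} describes the central fiber $S_0$ and Theorem~\ref{thm:stable} describes the stable limit $X_0$. The set $\mathbf{D}_\Sigma$ is irreducible because $U$ is, and the image of $U$ contains a dense open subset of it. It lies in the boundary because $X_0$ is reducible, so $\dim\mathbf{D}_\Sigma\leq27$. By Proposition~\ref{prop:fibers},
\[
\dim\mathbf{D}_\Sigma\geq36-9=27.
\]
Hence $\mathbf{D}_\Sigma$ is a divisor.

Finally, $X_0$ determines $(p,q)$. The component $Y$ is the one on which $E^2>0$, and $pq=2/(E^2)_Y$. By Lemma~\ref{lem:order}, $p$ is the least order of pole along $E$ of a nonconstant regular function on $Y\setminus E$. The eleven pairs $(p,q)$ are distinct, and so are the eleven divisors.
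\end{proof}

\end{document}
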